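# List Packing with Δ+1 Colors in Graphs of Large Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each vertex of a graph of maximum degree $\Delta$ a list of $\Delta+1$ colors. Cambie, Cames van Batenburg, Davies and Kang asked whether the lists can always be partitioned into $\Delta+1$ proper colorings. We prove that they can when $\Delta$ is sufficiently large. The bound is optimal, and the best previous bound was $\Delta+o(\Delta)$. The proof uses a sequence of simple instances of the Lovász local lemma (LLL) to reduce the dense parts of the graph to Kőnig's edge-coloring theorem.

## 1 Introduction

In the *list packing* problem, each vertex $v$ of a finite graph $G$ has a list $L(v)$ of $k$ colors. A *packing* consists of $k$ proper colorings that together give every vertex each color of its list exactly once. The *list packing number* $\chi^\star_\ell(G)$ is the least $k$ for which a packing exists for every choice of lists [CCDK24a].

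With lists of size $\Delta+1$, a single coloring can be found greedily. Packings cannot: the choices at the neighbors of a vertex may leave it no way to distribute its list. The following is the main question of [CCDK24b].

> Does every graph of maximum degree $\Delta$ satisfy $\chi^\star_\ell(G)\le\Delta+1$?

We show that the answer is yes for all large $\Delta$.

**Theorem 1.1.** *There is a constant $k_0$ such that, for every $k\ge k_0$, every graph of maximum degree less than $k$ has a packing for every assignment of lists of size $k$.*

The clique $K_{\Delta+1}$ shows that this is optimal. The theorem also gives $\chi^\star_\ell(G)\le\Delta+O(1)$ for all graphs. We do not compute $k_0$, and our proof does not address small degrees.

### 1.1 Technical Overview of Earlier Approaches

The bound $\Delta+1$ was known for cliques and bipartite graphs [CCDK24a], for $\Delta\le3$, and for a fractional relaxation [CCDK24b]. For $\Delta\ge4$, the bound $2\Delta-2$ is proved in [CCDK24b].

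Recently, Zhang [Zha26] obtained $\Delta+o(\Delta)$, even for correspondence packing and with $\Delta$ replaced by the maximum color degree. That theorem assumes that a fixed fraction of each list is to spare. With $\Delta+1$ colors, a near-clique may have nothing to spare. Packing it then resembles constructing a Latin square that avoids prescribed entries [ACÖ13].

**Slack.** A similar difficulty occurs in $\Delta$-coloring. Halldórsson and Maus [HM24], building on [FHM23], classify the *almost-cliques* (ACs) of a graph by their non-edges, their external degrees and their intrusive neighbors. Where random color trials are unsuitable, they create slack explicitly. They select non-adjacent pairs and color each pair as one virtual vertex. The selection is broken into simple LLLs, in which a random proposal succeeds if no other AC competes for it. We carry this strategy over to packings.

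### 1.2 Our Technical Approach

We index the $k$ colorings by *rows* and cut the rows into blocks of polylogarithmic size $t$. Suppose that each vertex of an AC puts $t$ of its colors into each block, that no color occurs more than $t$ times in a block, and that neighbors in different ACs never put the same color into the same block. Then Kőnig's theorem finishes each block. There are three obstacles: **a)** the sparse vertices, **b)** colors that have too little room, and **c)** the need for exact counts.

**Solution for a):** We pack the sparse vertices first, by a semi-random process that also limits the damage done to each AC.

**Solution for b):** A color may occur in more than $k$ lists of an AC. We make room by contracting non-adjacent pairs within single blocks. An outside neighbor may also forbid a color on most of an AC. We then assign that color, in that block, to its non-neighbors.

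**Solution for c):** All other colors propose random blocks, which gives nearly correct counts. Some proposals carry a second block. These let us correct the counts by integer flows.

**Further related work.** Same-coloring a non-adjacent pair goes back at least to Lovász's proof of Brooks' theorem [Lov75]. The sparse-dense decomposition is due to Reed [Ree98]. Random slack generation and equalizing coin flips are standard [MR02]. Our last balancing step is a form of dimension exchange on the hypercube [Cyb89].

**Outline.** Section 2 collects tools. Section 3 gives the construction, which has five phases, and proves Theorem 1.1. The first phase is deferred: Section 4 reduces it to a theorem on sparse multigraphs, and Section 5 proves that theorem.

## 2 Preliminaries: Grids, Almost-Cliques, Selection, Routing

Put $\Delta=k-1$. The *grid* of a vertex $v$ is $[k]\times L(v)$. Its elements are *entries*, and its rows and columns are *lines*. We view a set of entries as a bipartite graph between rows and columns. A packing is then a choice of a perfect matching $\pi_v$ in each grid such that adjacent vertices have disjoint matchings.

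**Parameters.** All asymptotics are for $k\to\infty$. Let $\lambda=\lceil\ln^2k\rceil$. Choose a power of two $J$ such that $t=\lfloor k/J\rfloor$ lies in $[\lambda^{30},2\lambda^{30}]$. Cut $[k]$ into $J$ intervals, the *blocks*, of sizes $t_j\in\{t,t+1\}$. Set
$$\xi=\lambda^{-6},\qquad \eta=t^{-10},\qquad \theta=\eta^{10},\qquad \varepsilon=\theta^{10},\qquad \alpha=\varepsilon^3 .$$
Theorem 4.1 supplies a number $P\ge1/\varepsilon$ that is polylogarithmic in $k$. We put $Q=P^4$.

**Probability.** "W.h.p." means with probability $1-k^{-\omega(1)}$. The concentration bounds we use are in Appendix A. Outside Lemma 2.2, each of our bad events shares random variables with at most $k^{20}$ others. The symmetric LLL therefore avoids them all, provided each has probability at most $k^{-100}$.

**Matchings.** We use the following standard facts [Sch03].

- A bipartite graph of maximum degree at most $d$ is $d$-edge-colorable (Kőnig).
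- A real matrix with integer row and column sums can be rounded entrywise, up or down, preserving these sums.
- Suppose a bipartite graph with $n$ vertices on each side satisfies
$$e(X,Y)\ge D(|X|+|Y|-n)\tag{1}$$
for all subsets $X,Y$ of the two sides. Then it has a random perfect matching that contains each edge with probability at most $1/D$. If $D$ is an integer, it has a $D$-regular spanning subgraph.

Write $d_X(v)=|N(v)\cap X|$.

**Lemma 2.1 (Almost-clique decomposition).** *There are disjoint vertex sets, called ACs, with the following properties. For an AC $C$ and $v\in C$, put $e_v=\Delta-d_C(v)$, and let $\bar e$ be the average of $e_v$ over $C$.*

1. *$\big||C|-k\big|\le\varepsilon k$, $\bar e\le\varepsilon k$, and $e_v\le3\theta k$ for all $v\in C$.*
2. *Every $u\notin C$ has $d_C(u)\le(1-\theta)\Delta$.*
3. *Every vertex $v$ in no AC has $\sum_{u\in N(v)}|N(u)\cap N(v)|\le(1-\varepsilon^2)\Delta^2$.*

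*Proof.* Let $v$ violate the inequality in 3, and let $X=N(v)$. Then $|X|>(1-\varepsilon^2)\Delta$ and $\sum_{u\in X}(\Delta-d_X(u))<\varepsilon^2\Delta^2$. Define $C(v)=\{u:d_X(u)\ge(1-2\theta)\Delta\}$. We have $|X\setminus C(v)|\le\varepsilon^2\Delta/(2\theta)$ and $|C(v)\setminus X|\le2\varepsilon^2\Delta$. Properties 1 and 2 follow for $C(v)$.

Let $v'$ be another such vertex, with neighborhood $X'$, and put $I=X\cap X'$. Summing $d_I(u)\ge d_X(u)+d_{X'}(u)-\Delta$ over $u\in I$ gives $|I|(\Delta-|I|)\le2\varepsilon^2\Delta^2$. There are thus two possibilities. Either $|I|\le4\varepsilon^2\Delta$, and $C(v)$, $C(v')$ are disjoint. Or $|I|\ge(1-4\varepsilon^2)\Delta$, and $v'\in C(v)$. Since also $v\in C(v)$, a maximal disjoint family of the sets $C(v)$ satisfies 3. ∎

Vertices in no AC are *sparse*, and the others are *dense*.

**Lemma 2.2 (Selection).** *Finitely many requests make independent random choices, and certain pairs of choices clash. Suppose each request clashes with at most $1/10$ others in expectation. A counter is a sum $Y$ in which each request contributes an integer in $[0,w]$ determined by its choice, where $w=w(Y)\le k^{O(1)}$. If each request affects $k^{O(1)}$ counters, then some outcome has no clash and satisfies $Y\le\lambda(\mathbb EY+w)$ for every counter.*

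*Proof.* Let $h=\lceil\ln k\rceil$. For each counter and each $i\ge0$, let $N_i$ count the contributions in $(2^{-i-1}w,2^{-i}w]$. Split the requests into at most $1+\mathbb EN_i$ groups, each contributing at most $2$ to $\mathbb EN_i$. For any $h$ requests in a group, declare it a bad event that all of them contribute to $N_i$. Each clash between two requests is also a bad event.

Give a bad event $A$ involving $r$ requests the weight $2^r\Pr(A)$. The total weight at a request is at most $0.4+k^{O(1)}4^h/(h-1)!\le1/2$. Hence the asymmetric LLL avoids all bad events. Then
$$Y\le\sum_i2^{-i}w\,h(1+\mathbb EN_i)\le2h(w+\mathbb EY).\qquad∎$$

**Lemma 2.3 (Routing).** *Independent trials each create at most one arc on a set $N$ of at most $3k$ nodes. Suppose that, for every $X\subseteq N$, the expected number of arcs leaving $X$ is at least $K\min(|X|,|N\setminus X|)$, where $K\ge\lambda$. Then w.h.p. the following holds. For every zero-sum $b\in\mathbb Z^N$ with $\|b\|_\infty\le K/2$, some set of arcs has out-degree minus in-degree equal to $b$.*

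*Proof.* At most $2(3k)^s$ sets have $\min(|X|,|N\setminus X|)=s$. Each has fewer than $Ks/2$ outgoing arcs with probability at most $e^{-Ks/8}$. So w.h.p. every $X$ has at least $\sum_{x\in X}b_x$ outgoing arcs, for all the stated $b$. Apply the integral max-flow min-cut theorem. ∎

## 3 List Packing with Δ+1 Colors

### 3.1 Classification of Colors, ACs and Neighbors

The notation of this section refers to one AC $C$, with $n=|C|$. A *token* is a pair $(v,c)$ with $c\in L(v)$. Let $n_c$ be the number of tokens of color $c$ in $C$.

**Definition 3.1 (Types of colors).** A color $c$ is *tight* if $n_c\ge0.99k$, and *loose* otherwise. It is *regular* if $n-n_c\le\theta k/4$, and *irregular* otherwise. Tokens inherit the type of their color.

Regular colors are tight. Let $m\le1.02k$ be the number of tight colors, and let $\Lambda\ge n(k-m)$ be the number of loose tokens. Put
$$W=(\bar e+1)k+\sum_c\min(n_c,n-n_c).$$
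A vertex $v\in C$ has $e_v+n-k\le4\theta k$ non-neighbors in $C$. The average number is $\bar a=\bar e+n-k$.

**Definition 3.2 (Types of ACs).** An AC is *hollow* if $\bar a\ge\eta^5(\bar e+1)$. A non-hollow AC is *short* if $n<k$, and *full* if $n=k$.

A non-hollow AC has $k-n>\bar e-\eta^5(\bar e+1)>-1$, so these cases are exhaustive. A short AC has $k-n\ge(\bar e+1)/3$. A full AC has $\bar e\le2\eta^5$.

**Definition 3.3 (Intrusive neighbors and special tokens).** A sparse vertex $u$ is *intrusive* if
$$d_C(u)\ge w_C:=4\sqrt{(2t+1)(\bar e+1)k}.$$
Let $d_{C,c}(u)$ count the neighbors of $u$ in $C$ whose lists contain $c$. A token $(u,c)$ of a sparse vertex is *special* for $C$ if $\bar e>2\eta^5$, $W<Qk$, $c$ is irregular, and $d_{C,c}(u)\ge k/Q$.

The special tokens of $C$ involve at most $Q^2$ colors and $2Q^2$ vertices.

### 3.2 The Construction

> **Construction of a packing**
> 1. Pack the sparse vertices.
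> 2. Fill heavy cells and same-color selected pairs.
> 3. Let the remaining tokens propose blocks.
> 4. Balance the blocks exactly.
> 5. Edge-color each block of each AC.

A *placement* $(v,c,j)$ puts the token $(v,c)$ of $C$ into block $j$. It belongs to the *cell* $(c,j)$ of $C$. Phases 2–4 choose one placement for every token of every AC.

#### 3.2.1 Phase 1: Sparse Vertices

Given a packing of the sparse vertices, a placement $(v,c,j)$ is *blocked* if some sparse neighbor $u$ of $v$ uses $c$ in block $j$. It is *illegal* if this happens with $(u,c)$ not special, and *legal* otherwise. A cell of a regular color is *lost* if it has fewer than $\theta k/3$ legal placements.

**Lemma 3.4.** *The sparse vertices have a packing such that, for every AC:*

1. *each block contains at most $\lambda$ special tokens, all belonging to one vertex;*
2. *each block has at most $\eta^3W$ illegal placements of irregular colors;*
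3. *each color and each block has at most $\eta^2\bar e$ lost cells.*

The proof is in Section 4. Fix such a packing.

#### 3.2.2 Phase 2: Heavy Cells and Same-Colored Pairs

A cell of a tight color is *heavy* if it has at least $\eta k$ illegal placements. At most $\bar en$ edges leave $C$. Hence
$$\text{each color has at most }2\bar e/\eta\text{ heavy cells, and each block at most }2t\bar e/\eta.\tag{2}$$
A heavy cell is *void* if it is lost or its color is irregular. We leave void cells unused. By Lemma 3.4, each block has at most $2\eta^2W/k$ of them. The other heavy cells will be filled in this phase.

**Pairs.** If $C$ is hollow, put $\nu=2\lceil\bar a+\bar e+1\rceil$ and $\mu=t^2\nu$. Call a color *crowded* if $n-n_c<\nu$. A maximal matching of non-edges in $C$ has size at least $\bar a/(17\theta)$, and $\nu\le6\bar a/\eta^5$. So we can fix a set $M$ of $\lceil\nu/\eta^4\rceil$ disjoint non-adjacent pairs. Note that $|M|\le\sqrt\varepsilon k$. If $C$ is not hollow, put $M=\emptyset$ and $\nu=\mu=0$.

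Each pair $(x,z)\in M$ receives a *pool* of colors.

- If $|L(x)\cap L(z)|\ge k/4$, the pair is a *twin*, and its pool is $L(x)\cap L(z)$.
- Otherwise, the symmetric difference of the lists contains at least $1.5k-m\ge0.48k$ loose colors. Name the vertices so that $z$ has at least half of them. The pool consists of the $\lfloor k/10\rfloor$ such colors of $z$ with smallest $n_c$. Each has $n_c\le8\Lambda/k$.

A *gadget* for $(x,z)$ in block $j$ is a set of $t_j$ colors. All come from the pool, except possibly for one crowded color in $L(x)\cap L(z)$. The gadget places all tokens of $x$ and $z$ with these colors in block $j$. None of its placements may be blocked or lie in a heavy cell. For each $j$, this excludes only $O(\theta tk)$ colors.

A gadget placement $(z,c,j)$ is a *copy* if $c\in L(x)$, and a *filler* otherwise. A copy will use the same row as $(x,c)$. The gadget *closes* $z$ in block $j$. For a twin, it also closes $x$. A closed vertex has exactly $t_j$ placements in the block.

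Two placements $(u,c,j)$ and $(v,c,j)$ with $u\ne v$ are *rivals* in two cases: $u$ and $v$ are adjacent and lie in different ACs, or they lie in the same AC and one of the placements is a filler. We call the placements made in this phase *planted*.

**Lemma 3.5.** *We can plant legal placements in all ACs so that no token is placed twice, no pair has two gadgets in a block, and no two planted placements are rivals. Each non-void heavy cell $(c,j)$ receives $t_j$ placements, and each crowded color has at least $\nu$ copies. Moreover, in each AC:*

1. *Each block has between $\mu$ and $\mu+O(\lambda\mu/t)$ gadgets. Each pair has at most $\eta J$ gadgets.*
2. *A vertex outside the pairs has at most $2\lambda$ planted placements per block. Each cell has at most $3\lambda$ gadget placements.*
3. *At most $\eta k$ placements per cell, and at most $\eta W$ per block, have a planted rival in another AC.*
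4. *For each $j$, the number of loose tokens at pairs with a gadget in $j$, plus $J$ times the number of loose tokens planted in $j$, is at most $\eta\Lambda+O(\lambda k)$.*

*Proof.* We apply Lemma 2.2 with three kinds of requests.

- Each non-void heavy cell $(c,j)$ makes $t_j$ requests. Each picks a uniform legal placement in the cell, at a vertex $v$ outside the pairs with $e_v\le\sqrt\varepsilon k$. There are at least $\theta k/4$ options.
- Each block makes $\mu$ requests. Each picks a uniform pair, and then a gadget in that block with uniformly chosen permitted pool colors.
- Each crowded color $c$ makes $\nu$ requests. Each picks a uniform pair with $c$ in both lists, a uniform block in which a gadget for this pair may contain $c$, and uniformly chosen permitted pool colors to complete the gadget. At least $|M|/2$ pairs and $J/2$ blocks qualify.

Two choices clash if they place the same token, use the same pair and block, or contain rivals.

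A given pair and block are chosen at most $2\mu/|M|\le2t^2\eta^4$ times in expectation. Let $\rho(v,c,j)$ be the expected number of requests choosing the placement $(v,c,j)$. Gadgets contribute $O(t^3\eta^4/k)\le\eta^3/k$ to it. Requests of the first kind contribute $O(t/(\theta k))$, and only in heavy cells. By (2),
$$\rho(v,c,j)=O\Big(\frac t{\theta k}\Big),\qquad\sum_c\rho(v,c,j)\le2\eta^3,\qquad\sum_j\rho(v,c,j)\le2\eta^3 .$$
Thus each request has $o(1)$ expected clashes over tokens or pairs.

A request of the first kind has $O(\sqrt\varepsilon\,t/\theta)$ expected rivals. For a gadget, list its pool colors in random order. Given its vertex and block, a pool placement takes each color with probability $O(1/k)$. Given its vertex, a placement of the prescribed crowded color takes each block with probability $O(t/k)$. Rivals of a placement lie at $O(k)$ vertices, so a gadget has $O(t^2\eta^3)$ expected rivals. Lemma 2.2 therefore applies.

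Statements 1–4 follow from the counters below. In the fifth and sixth, $u$ ranges over other ACs.

| Counter | Mean at most | $w$ |
|---|---|---|
| gadgets requested by colors, in one block | $O(\mu/t)$ | $1$ |
| gadgets of one pair | $2t^2\eta^4J$ | $1$ |
| placements of one unpaired vertex in one block | $1$ | $1$ |
| gadget placements in one cell | $1$ | $2$ |
| $\sum d_C(u)$ over planted $(u,c,j)$, with $c,j$ fixed | $O(\varepsilon tk/\theta)$ | $6\theta k$ |
| the same sum, with only $j$ fixed | $2\eta^3\bar en$ | $O(\theta tk)$ |
| the quantity in statement 4 | $O(t^2\eta^4\Lambda)$ | $O(k)$ |

∎

**Slack.** We record the unused room of a tight color $c$ by creating $s_c$ *spares* of color $c$, where
$$s_c=\underbrace{k-n_c+\#\{\text{copies of }c\}}_{s'_c}-\sum_{j:\,(c,j)\text{ void}}t_j-\#\{\text{special tokens in non-heavy cells of }c\}.$$
Spares will be put into non-heavy cells of their color. The *occupancy* of a cell counts its spares, its special tokens, and its chosen placements other than copies and fillers. The definition of $s_c$ ensures that, once everything is placed, the occupancies of the non-heavy cells of $c$ sum to the total size of their blocks.

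Put $S=\sum_cs_c$, $\Theta=S+\Lambda$ and $U=\Theta t/k$. Call $C$ *rigid* if $\Theta<\xi k$.

**Lemma 3.6.** *Every tight color has $s_c\ge(n-n_c)/4$. A rigid AC has $n=m=k$ and $S=\Lambda$, and has no gadgets, special tokens or heavy cells. Every other AC satisfies $W=O(\Theta/\xi)$ and $\mu+|m-n+\mu|=O(\Theta/k)$.*

*Proof.* In a hollow AC, $n-k\le\nu/2$ and crowded colors have at least $\nu$ copies. So $s'_c\ge\max(n-n_c,\nu)/2$. In the other ACs, $s'_c=(k-n)+(n-n_c)$.

The terms subtracted from $s'_c$ total at most $s'_c/2$. For irregular colors they are $o(\theta k)$, by (2). For regular colors they are at most $(t+1)\lfloor\eta^2\bar e\rfloor$, by Lemma 3.4. This proves the first claim, which gives $W\le\Lambda+4S+(\bar e+1)k$.

Unless $C$ is full, we also get $s_c\ge(\bar e+1)/6$. Together with $\Lambda\ge n(k-m)$, this gives $\Theta\ge(\bar e+1)k/6$. The bound on $W$ follows, and a rigid AC must be full.

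A full AC has no gadgets or special tokens. It has no heavy cells, by (2). It satisfies $S-\Lambda=(m-k)k$, so rigidity forces $m=k$.

Finally, the copies and fillers number at least $\mu k$, and every tight one is a copy. Hence
$$2S\ge\sum_cs'_c\ge mk-(nk-\Lambda)+(\mu k-\Lambda)=(m-n+\mu)k.$$
In the other direction, $m-n+\mu\ge m-k+\mu/2\ge-\Lambda/n+\mu/2$. These two bounds prove the last claim. ∎

#### 3.2.3 Phase 3: Proposing Blocks

An *item* is an unplanted token of a dense vertex, or a spare. Call $C$ *diverse* if $m\le0.99k$. Identify the blocks with the vertices of a hypercube of dimension $q=\log_2J$, and put
$$(\xi_1,\xi_2,\xi_3,\xi_4)=(\lambda^{-5},\lambda^{-4},\lambda^{-3},\lambda^{-1}).$$

Each item independently receives label $i$ with probability $\xi_i$, and otherwise no label. It then draws $\lambda$ independent *proposals* $(j,j')$. Both blocks are uniform and independent, with one exception: for label 4 in a non-diverse AC, $j'$ is a uniform hypercube neighbor of $j$.

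A block $j$ is *free* for a spare of color $c$ if $(c,j)$ is not heavy. It is free for a token $(v,c)$ if, in addition:

- $(v,c,j)$ is legal, and $v$ is not closed in $j$;
- $(v,c,j)$ has no planted rival;
- no neighbor $u$ of $v$ in another AC has a proposal for $(u,c)$ that mentions $j$.

Each item takes its first proposal $(j,j')$ with $j$ free, and goes to block $j$. If it has label $i$ and $j'$ is also free, it is an *$i$-mover from $j$ to $j'$*. No two chosen placements are rivals, and this remains true when any set of movers is moved.

**Lemma 3.7.** *W.h.p. over the proposals outside $C$:*

1. *Every item has at least $(1-\xi)J$ free blocks.*
2. *If $v$ is not closed in $j$, all but $\xi k$ tokens of $v$ are items for which $j$ is free.*
3. *If $c$ is tight and $(c,j)$ is not heavy, all but $\xi k$ tokens of color $c$ are items for which $j$ is free.*
4. *If $C$ is not rigid, each block is free for all but $O(\xi\Theta)$ of the loose items and spares.*

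*Proof.* A vertex has at most $3\theta k$ outside neighbors, and at most $|M|\le\theta k$ vertices of $C$ have fillers. Each of these vertices uses or proposes at most $2\lambda$ blocks per color, and w.h.p. $O(\lambda t)$ colors per block. Statements 1 and 2 follow from this, (2), and Lemma 3.5(1, 2).

For statement 3, at most $2\eta k$ placements in the cell are illegal or have a planted rival. Planted tokens and closed vertices exclude $O(|M|+t\bar e/\eta)$ more. The number excluded by proposals is bounded by a sum of independent terms of size at most $3\theta k$, with mean $O(\varepsilon\lambda tk)$. W.h.p. this is at most $\eta k$.

For statement 4, first consider loose items.

- Illegality and planted rivals in other ACs exclude at most $2\eta W$.
- Fillers exclude at most $(t+1)|M|\cdot8\Lambda/k\le\eta\Lambda$.
- Proposals exclude at most a sum of independent terms of size at most $3\theta k$, with mean $O(\theta\lambda t\Lambda)$. W.h.p. this is at most $\eta(\Lambda+k)$.
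- Closed vertices exclude at most $\eta\Lambda+O(\lambda k)$. They exist only in hollow ACs, where $\Theta=\Omega(\mu k)=\Omega(t^2k)$.

For spares, use $s_c\le\theta k$ for regular colors and $s_c\le k$ in general. By (2) and the bound on void cells, the heavy cells of a block exclude $O(\theta t/\eta+\eta^2)W$ spares. Each of these amounts is $O(\xi\Theta)$, by Lemma 3.6. ∎

Condition on proposals outside $C$ that satisfy Lemma 3.7. The items of $C$ now act independently. Each finds a block w.h.p., and that block is uniform among its free blocks.

Let $\operatorname{err}(v,j)$ be the number of tokens of $v$ in block $j$, minus $t_j$. For a non-heavy tight cell, let $\operatorname{err}(c,j)$ be its occupancy minus $t_j$. Define the *imbalance*
$$B_j=\sum_c\operatorname{err}(c,j)-\sum_{v\in C}\operatorname{err}(v,j),$$
where the first sum is over the non-heavy tight cells of block $j$. Each of $\operatorname{err}(v,j)$, $\operatorname{err}(c,j)$ and $B_j$ sums to zero over $j$. Moving a tight token changes no imbalance.

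**Lemma 3.8.** *W.h.p. the following hold for every block $j$.*

1. *All errors are $O(\xi t)$, and all loose cells have occupancy at most $0.995t$.*
2. *Each vertex and each color has $O(\xi_it)$ $i$-movers from or to $j$.*
3. *If $C$ is not rigid, then $B_j=O(\xi U)$, and $O(\xi_1U)$ loose 1-movers go from or to $j$.*
4. *If $C$ is rigid, then $O(\xi t)$ loose items and spares lie in $j$ or can move to $j$.*

*Proof.* All statements except the bound on $B_j$ follow from Chernoff bounds and Lemmas 3.5(2) and 3.7. For tight cells, we use that a tight color has $k\pm O(\xi k)$ items.

Suppose block $j$ contains $s(j)$ spares, $\ell(j)$ loose tokens other than copies and fillers, $g(j)$ gadgets, $h(j)$ void cells, and $p(j)$ special tokens in non-heavy tight cells. Counting its placements by vertices and by colors gives
$$B_j=s(j)-\ell(j)+p(j)-\big(m-n+g(j)-h(j)\big)t_j.\tag{3}$$

Let $C$ be non-rigid, so that $U\ge\xi t$. By Lemmas 3.5(4) and 3.7(1, 4) and Chernoff bounds, $s(j)$ and $\ell(j)$ are within $O(\xi U)$ of values independent of $j$. Further,
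$$p(j)\le\lambda,\qquad h(j)t_j=O(\eta^2Wt/k),\qquad(g(j)-\mu)t_j=O(\lambda\mu),$$
and $(m-n+\mu)t_j$ varies by $O(\Theta/k)$. These are all $O(\xi U)$, by Lemma 3.6. So the imbalances differ by $O(\xi U)$. Since they sum to zero, each is $O(\xi U)$. ∎

#### 3.2.4 Phase 4: Exact Balancing

**Lemma 3.9.** *W.h.p., moving some set of movers in $C$ leaves every vertex with exactly $t_j$ tokens in each block $j$, and every cell $(c,j)$ with occupancy at most $t_j$.*

*Proof.* We start with a general observation. Let $F$ be a fixed set of $\Omega(\xi k)$ items. Consider at least $J/2$ blocks, each free for at least two thirds of $F$. Let $i$ be a label whose proposals have independent blocks. Any ordered pair of these blocks receives at least $\xi_i|F|/(3J^2)$ $i$-movers from $F$ in expectation. By Lemma 2.3, w.h.p.
$$\text{the $i$-movers in $F$ can correct all zero-sum errors of size at most }\frac{\xi_i|F|}{24J}\text{ on these blocks.}\tag{4}$$
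Lemma 3.7 supplies the freeness hypothesis in each application below. Lemma 3.8(2) bounds the side effects. In particular, the occupancy of a loose cell always stays below $0.995t+O(\xi_4t)<t$.

**Diverse ACs.** For each tight color, apply (4) with label 3 to its unplanted tokens and non-heavy cells. This removes all cell errors and leaves vertex errors of size $O(\xi_3t)$. Each vertex has at least $0.01k$ loose colors. Apply (4) with label 4 to its loose items and the blocks in which it is not closed. This removes its errors without affecting tight cells.

**Non-diverse ACs.** A vertex is *outer* if it is in a pair of $M$ or has at least $0.2k$ loose colors. The other vertices form the *core*. Since $\Lambda\le nk-(0.99k)^2$, the core has at least $0.88k$ vertices.

*Step 1: Outer vertices.* For each outer vertex, apply (4) with label 1 to its items and the blocks in which it is not closed. This removes its errors. Cell errors are now $O(\xi_1t)$. If $C$ is not rigid, the imbalances are $O(\xi_1U)$.

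*Step 2: Imbalances.* If $C$ is rigid, match the spares with the loose tokens, and put each spare in the block of its partner. Then all $B_j$ vanish, by (3).

Otherwise, let $F$ consist of the spares and the loose tokens of the core. A vertex that misses $r$ tight colors has $k-m+r$ loose colors. The values $r$ sum to at most $4S$, by Lemma 3.6, and the core contains most vertices. Hence the outer vertices have at most $4S$ more loose tokens than the core. It follows that $|F|\ge\Theta/5$.

Moving a spare from $j$ to $j'$ transfers one unit of imbalance from $j$ to $j'$. Moving a loose token does the opposite, so we reverse its arc. Now (4), with label 2, removes all imbalances.

In both cases the remaining errors are $O(\xi_2t)$.

*Step 3: Cells.* For each tight color, apply (4) with label 3 to its unplanted core tokens and non-heavy cells. Only core vertices now have errors, and these are $O(\xi_3t)$. Since $B_j=0$, they sum to zero in each block.

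*Step 4: Core vertices.* Fix a hypercube edge $jj'$. Consider the bipartite graph between the core and the tight colors that are heavy in neither block. Its edges are the unplanted tokens for which both blocks are free. Both sides have size between $0.88k$ and $1.02k$. By Lemma 3.7, each node is adjacent to at least $3/4$ of the opposite side.

Let $X$ contain at most half of the nodes. It occupies fractions $x\ge y$ of the two sides, with $y\le1/2$. So $\Omega(xk^2)=\Omega(k|X|)$ edges leave $X$.

Draw an arc $v\to c$ if $(v,c)$ is a 4-mover from $j$ to $j'$, and an arc $c\to v$ if it is a 4-mover from $j'$ to $j$. Each arc has probability at least $\xi_4/(qJ)$. Lemma 2.3 applies with $K=\Omega(\xi_4t/q)$, and $\xi_3t=o(K)$. Consequently, given any zero-sum integers $\tau(v)=O(\xi_3t)$, we can move a net $\tau(v)$ tokens of each core vertex $v$ from $j$ to $j'$ without changing any occupancy.

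Now process the coordinates of the hypercube in order. We maintain that, before coordinate $h$, the errors of each vertex sum to zero on every subcube obtained by fixing the first $h-1$ coordinates.

In such a subcube, list the edges $jj'$ in direction $h$, with $j$ in the lower half. Form the matrix with entries
$$\tfrac12\big(\operatorname{err}(v,j)-\operatorname{err}(v,j')\big),$$
whose rows are the core vertices and whose columns are these edges. Each column sums to zero. Row $v$ sums to the total error of $v$ on the lower half, which is an integer. Round the matrix, preserving these sums, and use its columns as the transfers $\tau$.

This restores the invariant and keeps every block sum at zero. It does not increase the largest absolute error, since each new error is a rounded average of two old ones. Each hypercube edge is used once. After the last coordinate, all errors vanish. ∎

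Success in $C$ depends only on the labels and proposals in $C$ and at its neighbors. By the LLL, we may assume that Phases 3 and 4 succeed in every AC.

#### 3.2.5 Phase 5: Edge-Coloring the Blocks

Fix an AC $C$ and a block $j$. Form a bipartite graph between vertices and colors. Its edges are the chosen placements in $j$ other than copies and fillers, together with the special tokens in $j$. By Lemma 3.9, its maximum degree is at most $t_j$. Use Kőnig's theorem to edge-color it with the rows of the block.

The special tokens all belong to one vertex, so they receive distinct rows. Permute the rows of this edge-coloring so that the special tokens get the rows they were given in Phase 1.

Finally, consider each gadget of a pair $(x,z)$ in this block. Give each copy $(z,c)$ the row of $(x,c)$. Give the fillers the rows of the block that $z$ still lacks.

### 3.3 Proof of Theorem 1.1

Each vertex uses every row and every color of its list exactly once. We check that adjacent vertices $u,v$ never use a color $c$ in the same row.

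- If both are sparse, this holds by Phase 1.
- If they lie in different ACs, they use $c$ in different blocks, since there are no rivals.
- Suppose $u$ is sparse, $v$ is dense, and they use $c$ in the same block. The placement of $v$ is legal, so $(u,c)$ is special. It is also blocked, so it is not in a gadget. Both tokens are therefore edges at $c$ in Phase 5, and they get different rows.
- Suppose they lie in the same AC and use $c$ in the same block. Neither placement is a filler, since there are no rivals. Each is then an edge of Phase 5 or a copy of one. The two edges are distinct, because the pairs in $M$ are disjoint and non-adjacent. So the rows differ. ∎

## 4 Phase 1: Packing the Sparse Vertices

A *conflict multigraph* is a loopless multigraph with a $k\times k$ grid at each vertex. Each edge carries a bijection between the grids of its ends, mapping rows to rows and columns to columns. Parallel edges never map an entry to the same entry. Two entries related by such a bijection *conflict*. A *solution* is a choice of perfect matchings $\pi_u$ with no conflicting entries.

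Let $f$ be a nonnegative function on the entries of all grids, extended to sets by summation. Let $\bar f_u$ be $1/k$ times its sum over the grid of $u$, and put $\bar f=\sum_u\bar f_u$. A *test* is a finite family $\mathcal F$ of such functions, together with a number $w>0$, such that:

- the functions are supported on a common set of at most $k^2$ vertices;
- $f(\pi_u)\le w$ for every $f\in\mathcal F$, every $u$ and every perfect matching $\pi_u$;
- $\bar f_u\le w/P$ for every $f\in\mathcal F$ and every $u$.

A *thin set* is a set of at most $\sqrt k$ entries of one grid.

**Theorem 4.1.** *There is $P\ge1/\varepsilon$, polylogarithmic in $k$, with the following property. Let $H$ be a conflict multigraph with maximum degree at most $\Delta$ and multiplicities at most $k^{0.01}$. Suppose each vertex has degree at most $\Delta-\alpha k$, or has at least $\alpha k^2$ non-adjacent pairs of distinct neighbors. Prescribe tests and thin sets, with each vertex involved in at most $k^3$ of each.*

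*Then some solution $\pi$ has at most $\lambda$ entries in each thin set, and satisfies*
$$f(\pi)\le\lambda\bar f+w\,(2\ln|\mathcal F|+P)\tag{5}$$
*for every test $(\mathcal F,w)$ and every $f\in\mathcal F$.*

We prove this in Section 5.

*Proof of Lemma 3.4.*

**Step 1: The multigraph.** For each pair of sparse vertices $u,u'$, partition $L(u)\times L(u')$ into $k$ bijections $\varphi_0,\dots,\varphi_{k-1}$, where $\varphi_0$ fixes all common colors. An edge of *type* $(s,h)$ maps $(i,c)$ to $(i+s\bmod k,\ \varphi_h(c))$. Build $H$ on the sparse vertices as follows, using each type at most once per pair.

- Give each edge of $G$ type $(0,0)$.
- Join any two intrusive neighbors of an AC by all types $(s,0)$ with $|s|\le t$.
- For special tokens $(u,c)$ and $(u',c')$ of an AC with $u\ne u'$, add all types $(s,h)$ with $|s|\le t$ and $\varphi_h(c)=c'$.

A solution is then a packing of the sparse vertices. In it, two intrusive neighbors of an AC never use the same color in the same block. Special tokens of different vertices lie in different blocks. The multiplicities are polylogarithmic.

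**Step 2: Sparsity.** An AC $C$ adds at most $(2t+1)\bar en/w_C\le w_C/4$ edges at an intrusive vertex. It adds polylogarithmically many at a vertex with a special token. So it adds at most $d_C(u)/2$ edges at any $u$. If $u$ has $b_u$ dense neighbors, it gains at most $b_u/2$ edges, and $\deg_H(u)\le\Delta-b_u/2$.

Suppose $\deg_H(v)>\Delta-\alpha k$. Then $b_v<2\alpha k$, so the set $N$ of sparse $G$-neighbors of $v$ has at least $\Delta-2\alpha k$ vertices. The number of $H$-neighbors in $N$ of a vertex $u\in N$ is at most
$$\min\big(\Delta-b_u/2,\ |N_G(u)\cap N_G(v)|+b_u/2\big)\le\tfrac12\big(\Delta+|N_G(u)\cap N_G(v)|\big).$$
By Lemma 2.1(3), these numbers sum to at most $(1-\varepsilon^2/2)\Delta^2$. Hence $N$ contains at least $\alpha k^2$ non-adjacent pairs, and Theorem 4.1 applies.

**Step 3: Special tokens.** For each AC, vertex $u$ and block, take as a thin set the rows of the block times the special colors of $u$. This gives statement 1.

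**Step 4: Irregular colors.** If $\bar e\le2\eta^5$, a block has at most $(t+1)\bar en\le\eta^3W$ illegal placements in total.

Otherwise, use a one-function test for each block. Its value at the entry $(i,c)$ of $u$ is $d_{C,c}(u)$ if $i$ is in the block, $c$ is irregular and $(u,c)$ is not special. Its value is zero elsewhere.

A loose color contributes $O(\theta tn_c)$ to $\bar f$. An irregular tight color contributes $O(\varepsilon tk)=O(\theta t(n-n_c))$. So $\bar f=O(\theta tW)$.

Take $w=P(t+1)k$ if $W\ge Qk$, and $w=P(t+1)k/Q$ otherwise. In both cases $wP\le(t+1)W/P^2$. Now (5) gives statement 2.

**Step 5: Lost cells.** The *load* of a regular cell $(c,j)$ is the sum of $d_C(u)$ over the non-intrusive sparse vertices $u$ that use $c$ in block $j$. At most one intrusive vertex uses $c$ in that block, and it has at most $(1-\theta)\Delta$ neighbors in $C$. So a lost cell has load greater than $\theta k/4$.

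Put $w=(t+1)w_C$ and $r=\lceil20wP/(\theta k)\rceil\le P$. For each regular color and for each block, take the test whose functions are the total loads of its sets of $r$ regular cells. These tests satisfy
$$|\mathcal F|\le(2k)^r,\qquad\bar f_u\le rw/k\le w/P,\qquad\bar f=O(r\varepsilon tk).$$
Since $w=O(t^{3/2}\sqrt\varepsilon k)$, the right side of (5) is less than $r\theta k/4$. So each color and each block has at most $r-1$ lost cells. If $\bar e<\sqrt k$, then $r=1$. Otherwise $r\le P\le\eta^2\bar e$. This gives statement 3. ∎

## 5 Solving the Sparse Problem via LLL

We prove Theorem 4.1 by fixing the matchings in stages, with one application of the LLL per stage. The bad events for tests and thin sets are added in Section 5.5.

### 5.1 The Sampling Step

**Lemma 5.1.** *Let $\zeta\le1/200$ and $\lambda/\zeta^2\le R\le D$. Let $A$ be a bipartite graph with $n\le k$ vertices on each side and all degrees $(1\pm\zeta)D$. Suppose any two vertices on the same side have at least $D^2/(2n)$ common neighbors. Keep each edge independently with probability $R/D$. Then w.h.p. the kept graph has a random perfect matching that contains each edge with probability at most $(1+100\zeta)/R$.*

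*Proof.* Take $X,Y$ on opposite sides with $|X|+|Y|>n$ and, by symmetry, $|X|\le|Y|$. Then $|Y^c|<|X|$. Summing degrees over $X$ and over $Y^c$ gives
$$e(X,Y)-e(X^c,Y^c)=D(|X|+|Y|-n)\pm2\zeta D|X|.\tag{6}$$
Counting paths of length two from $X$ to $X^c$ gives
$$\frac{D^2}{2n}|X||X^c|\le2D\big(e(X,Y)+e(X^c,Y^c)\big).$$
If $|X|\le2n/3$, these two relations imply $e(X,Y)\ge D|X|/30$. If $|X|>2n/3$, then (6) alone does. Using (6) again, we get $D(|X|+|Y|-n)\le(1+60\zeta)e(X,Y)$.

At least $(1-\zeta)e(X,Y)R/D$ of these edges are kept, except with probability $e^{-\lambda|X|/60}$. There are $k^{O(s)}$ pairs $X,Y$ with $|X|=s$. So w.h.p. the kept graph satisfies (1) with $R/(1+100\zeta)$ in place of $D$. ∎

In a *sampling step* with parameters $R$ and $D$, each participating vertex $u$ has a set $A_u$ of available entries and acts as follows.

1. Each entry of $A_u$ becomes a *candidate* independently with probability $R/D$. If some line has more than $2R$ candidates, $u$ withdraws all its candidates. W.h.p. this does not happen.
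2. The vertex discards from $A_u$ all entries that conflict with a candidate of a participating neighbor.
3. It picks a matching among its remaining candidates, from the distribution in Lemma 5.1. These choices are independent given the candidates. If the distribution does not exist, it picks nothing, which is a bad event.

The chosen matchings do not conflict. We apply Lemma 5.1 after conditioning on everything except the candidates of $u$.

Let $x_u(b)$ be the probability, given the candidates, that $u$ picks the entry $b$. Let $y_u(b)=1/R$ for candidates and $y_u(b)=0$ otherwise. Then $x_u(b)\le(1+O(\zeta))y_u(b)$, and always $x_u(b)\le2y_u(b)$.

### 5.2 Splitting into Stages

Let $K$ be the absolute constant appearing in Section 5.4. Put
$$\gamma=\alpha^2/\lambda^5,\quad\delta=\gamma^3,\quad\zeta_0=\delta^{K+4},\quad R_*=\lceil\lambda/\zeta_0^2\rceil,\quad T=R_*^3,\quad P=\lambda^2T.$$
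Attach new leaves so that every original vertex has degree $\Delta$. Each original vertex then has $\Omega(\alpha^2k^2)$ non-adjacent pairs of neighbors. The leaves are dropped after stage 0.

Put each vertex independently into $V_0$ with probability $\gamma$, and otherwise into a uniform one of $V_1,\dots,V_T$. By concentration and the LLL, we may assume that every original vertex has:

- $\gamma\Delta\pm k^{0.6}$ edges to $V_0$;
- at most $d:=(1-\gamma)\Delta/T+k^{0.6}$ edges to each other $V_s$;
- $\Omega(\alpha^2\gamma^2k^2)$ non-adjacent pairs of neighbors in $V_0$.

Define $D_0=\lceil k-\gamma\Delta+2\delta k\rceil$ and $D_s=D_0-sd$. Then $D_T\ge\delta k$, and $\sum_{s=1}^Td/D_s\le1+\ln(1/\delta)$.

### 5.3 Generating Slack

**Lemma 5.2.** *We can fix non-conflicting matchings on $V_0$ so that every original vertex $v\notin V_0$ has a $D_0$-regular set $A_v$ of entries conflicting with none of them.*

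*Proof.* Each $u\in V_0$ draws a uniform perfect matching $\sigma_u$ and activates each of its entries with probability $1/1000$. It *keeps* an active entry unless that entry conflicts with $\sigma_{u'}$ for a neighbor $u'\in V_0$.

It completes its matching by a sampling step with $D=k$ and $R=\lambda^2$. Here $A_u$ consists of the entries in unused rows and columns that conflict with no kept entry. We draw candidates on the whole grid, so that they are independent of the matchings $\sigma$. W.h.p. at least $0.998k$ rows are unused, and only $O(\gamma\lambda^2k)=o(k)$ entries per line are excluded by neighbors. So Lemma 5.1 applies with $\zeta=1/200$.

Fix an original vertex $v\notin V_0$ and a line of its grid. Each edge from $v$ to $V_0$ *hits* exactly one entry of the line, namely the entry that conflicts with the neighbor's final matching. The *excess* is the number of hits minus the number of distinct entries hit.

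*Upper bound on the excess.* Say that a neighbor *claims* an entry along an edge if the corresponding entry is a candidate or lies in its $\sigma$. The excess is at most the number of claims on entries claimed more than once. This number has mean $O(\lambda^4\gamma^2k)$, and each neighbor affects it by $O(k^{0.01}\lambda^2)$. So w.h.p. the excess is $O(\lambda^4\gamma^2k)$.

*Lower bound on the excess.* Let $Z$ count the entries of the line hit by kept entries of at least two different vertices. Condition on the choices of all non-neighbors of $v$.

Take non-adjacent neighbors $u,u'\in V_0$, and fix an edge from each to $v$. An entry $a$ of the line corresponds to entries $b$ of $u$ and $b'$ of $u'$. For all but $O(\gamma k)$ choices of $a$, neither $b$ nor $b'$ conflicts with a conditioned matching. For such an $a$, with probability $\Omega(k^{-2})$ both $b$ and $b'$ are drawn and active, and no other neighbor of $v$ draws an entry conflicting with $a$, $b$ or $b'$. For fixed $a$, these events are disjoint over the pairs $u,u'$. Hence $\mathbb EZ=\Omega(\alpha^2\gamma^2k)$.

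Call an entry of $\sigma_u$ *relevant* if an edge $uv$ maps it into our line. Given one matching $\sigma_{u'}$, the number of relevant entries conflicting with it is a sum of independent terms. The terms and the mean are at most $k^{0.01}$. So w.h.p. this number is at most $k^{0.1}$ for every neighbor $u'$ of $v$.

Two outcomes with this property that differ at $h$ vertices have values of $Z$ within $O(hk^{0.1})$. By Lemma A.2, w.h.p. $Z=\Omega(\alpha^2\gamma^2k)$. The excess is at least $Z$.

*Regularizing.* Apply the LLL to all these events. The entries of $v$ that were not hit form a graph with degrees in $[D',D'+r]$, where
$$D'=k-\gamma\Delta+\Omega(\alpha^2\gamma^2k),\qquad r=O(\lambda^4\gamma^2k).$$
Take $X,Y$ whose complements have sizes $x\ge y$, with $x+y<k$. Summing degrees gives
$$e(X,Y)\ge D'(k-x-y)-ry+e(X^c,Y^c).$$
If $x\ge3\gamma k$, then $e(X^c,Y^c)\ge y(x-2\gamma k)\ge ry$. Otherwise $ry\le4\gamma r(k-x-y)$. So (1) holds with $D'-4\gamma r$ in place of $D$. By the choice of $\gamma$ and $\delta$, this is at least $D_0$. ∎

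### 5.4 The Remaining Stages

After stage $s$, each unfinished vertex $v$ has a set $A_v$ of entries conflicting with no fixed matching. We maintain two properties:

- all degrees in $A_v$ are $(1\pm\zeta_s)D_s$, where $\zeta_s=\zeta_{s-1}(1+Kd/D_s)$;
- any two parallel lines have at least $0.9D_s^2/k$ common neighbors in $A_v$.

Note that $\zeta_T\le\zeta_0(e/\delta)^K=o(\delta^3)$. Both properties hold for $s=0$, with $1-o(1)$ in place of $0.9$.

In stage $s$, write $D=D_{s-1}$ and $\zeta=\zeta_{s-1}$. The vertices of $V_s$ perform a sampling step with $R=R_*$. Candidates of neighbors exclude at most $2R_*d\le\zeta_0D$ entries per line. So Lemma 5.1 applies with $2\zeta$ in place of $\zeta$.

On each line of $u$, the values $x_u$ sum to $1$, and w.h.p. the values $y_u$ sum to at most $1+O(\zeta)$. Since $x_u\le(1+O(\zeta))y_u$, we obtain
$$\sum_{b\text{ in the line}}|x_u(b)-y_u(b)|=O(\zeta).\tag{7}$$

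Let $v$ belong to a later stage. For $a\in A_v$, let $n(a)\le d$ be the number of entries conflicting with $a$ in the sets $A_u$ with $u\in V_s$. Independently *mark* $a$ with probability $(d-n(a))/D$. Delete from $A_v$ all entries that are marked or hit by a new matching.

**Claim 5.3.** *A fixed set $X\subseteq A_v$ contained in one line loses $d|X|/D\pm O(\zeta d)$ entries w.h.p.*

*Proof.* Count the marks in $X$, and add the values $y_u(b)$ over all conflicts with $X$. Apart from the negligible effect of withdrawals, this sum has mean exactly $d|X|/D$. W.h.p. it is within $k^{0.6}$ of its mean.

By (7), replacing $y_u$ by $x_u$ changes the sum by $O(\zeta d)$. Given the candidates, the matchings are independent, and each hits $X$ at most $k^{0.01}$ times. So w.h.p. the hits and marks together number $d|X|/D\pm O(\zeta d)$.

It remains to bound repetitions. Call each mark and each conflicting candidate a claim. There are $O(k(R_*d/D)^2)$ expected claims on entries claimed more than once. Each neighbor or mark affects this count by $O(k^{0.01}R_*)$. Since $T=R_*^3$, w.h.p. the count is $O(\zeta_0d)$. ∎

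Apply the claim to whole lines of $A_v$. The new degrees are $(1\pm\zeta)D_s\pm O(\zeta d)$. The implied constant is absolute, and we take it to be $K$.

Next take two parallel lines with $h$ common neighbors. Apply the claim to the two corresponding sets of $h$ entries. At least $h(1-2d/D)-O(\zeta d)$ common neighbors remain. Thus a lower bound of at most $1$ on the ratio $hk/D^2$ decreases by $O(d^2/D^2+\zeta dk/D^2)$ in this stage. Over all stages, the decrease is
$$O\Big(\frac1{T\delta^2}+\frac{\zeta_T}{\delta^2}\Big)=o(1).$$
The LLL therefore preserves both properties at every unfinished vertex. After stage $T$ we have a solution.

### 5.5 Enforcing Tests and Thin Sets

W.h.p. a thin set contains at most $\lambda$ entries that are candidates or belong to $\sigma_u$. We add the opposite event to the bad events of the relevant stage.

Fix a test $(\mathcal F,w)$. Put $\beta_u=10$ for $u\in V_0$, and $\beta_u=10k/D_{s-1}$ for $u\in V_s$ with $s\ge1$. We use the inequality $\mathbb Ee^X\le e^{2\mathbb EX}$, valid for $X\in[0,1]$.

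In a sampling step, the conditional expectation of $\exp(\sum_uf(\pi_u)/w)$, given the candidates, is at most $\exp(4\sum_{u,b}f(b)y_u(b)/w)$. Averaging over the independent candidates bounds this by $\exp(8(k/D)\sum_u\bar f_u/w)$. In stage 0, the matchings $\sigma_u$ contribute a further factor of at most $\exp(2\sum_u\bar f_u/w)$. Therefore
$$\Phi_s=\sum_{f\in\mathcal F}\exp\Big(\frac1w\sum_{u\in V_0\cup\dots\cup V_s}\big(f(\pi_u)-\beta_u\bar f_u\big)\Big)$$
has expectation at most $\Phi_{s-1}$ in the experiment of stage $s$, where $\Phi_{-1}=|\mathcal F|$. We add the bad event $\Phi_s>k^{100}\Phi_{s-1}$. By Markov's inequality, it has probability at most $k^{-100}$.

In the random splitting of Section 5.2, the $\beta_u$ are independent. They satisfy $\mathbb E\beta_u=O(\ln(1/\delta))\le\lambda/2$ and $\beta_u\bar f_u/w\le10/(\delta P)\le1$. Hence
$$\Psi=\sum_{f\in\mathcal F}\exp\Big(\frac1w\Big(\sum_u\beta_u\bar f_u-\lambda\bar f\Big)\Big)$$
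has expectation at most $|\mathcal F|$. We add the bad event $\Psi>k^{100}|\mathcal F|$ to that application of the LLL.

These events involve only the support of the test and its neighbors, so every LLL still applies. Combining the bounds on $\Phi_T$ and $\Psi$ gives
$$f(\pi)\le\lambda\bar f+w\big(2\ln|\mathcal F|+100(T+2)\ln k\big)$$
for all $f\in\mathcal F$. This implies (5) and completes the proof of Theorem 4.1. ∎

## A Concentration Bounds and the Local Lemma

**Lemma A.1 (Chernoff).** *Let $X$ be a sum of independent variables in $[0,w]$, with mean $E$. Then $\Pr(X\le(1-a)E)\le e^{-a^2E/(2w)}$ for $0<a<1$. Also, w.h.p. $|X-E|=O(\sqrt{Ew\lambda}+w\lambda)$.*

**Lemma A.2 (Bounded differences).** *Let $Z\in[0,k^{O(1)}]$ be a function of $O(k)$ independent variables, and let $\mathcal E$ be an event that holds w.h.p. Suppose any two outcomes in $\mathcal E$ that differ in $h$ variables have values within $hw$, where $w\ge1$. Then w.h.p. $|Z-\mathbb EZ|=O(w\sqrt{k\lambda})$.*

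*Proof.* Extend $Z|_{\mathcal E}$ to the $w$-Lipschitz function $\omega\mapsto\inf_{\omega'\in\mathcal E}(Z(\omega')+w\operatorname{dist}(\omega,\omega'))$, using Hamming distance, and truncate it to the range of $Z$. This changes the mean by $o(1)$. Apply McDiarmid's inequality to the extension. ∎

**Lemma A.3 (LLL; see [MR02]).** *Consider finitely many bad events determined by independent variables. Suppose there are weights $x(A)\in[0,1)$ with $\Pr(A)\le x(A)\prod_B(1-x(B))$ for every bad event $A$, where $B$ ranges over the other bad events sharing a variable with $A$. Then some outcome avoids all bad events. In particular, this holds if each event has probability at most $p$, each shares variables with at most $d$ others, and $ep(d+1)\le1$.*
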